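\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\der}{{\rm d}}
\newcommand{\dz}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\e}{{\rm e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Invariants of oriented congruences]{A short derivation of the local
invariants of oriented congruences in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
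Hill and Nurowski determined the local invariants of a 3-dimensional CR
manifold with a preferred splitting $TM=\mathcal V\oplus H$. We give a short
proof of their theorem. The splitting determines a connection form up to one
complex function, and either the twist or the shear fixes this function through
a single linear equation. The resulting coframes exist under weaker hypotheses
than before. As an application we prove by hand their theorem on Bach-flat
Lorentzian metrics which are not conformally Einstein, and also its converse.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider the local equivalence problem for foliations of a 3-manifold by
curves, together with a transversal plane field carrying a complex structure.
Hill and Nurowski \cite{HN} call these \emph{oriented congruence structures}.
They solved the problem by the method which Cartan \cite{cartan} had used for
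3-dimensional CR manifolds.

Their main result is stated in four parts, according to the vanishing of the
\emph{twist} and the \emph{shear} \cite[Section 6 and Theorems 7.2, 8.2,
9.1]{HN}. If both vanish, there are no local invariants. Otherwise all the
invariants are contained in a canonical coframe, which lives in dimension
\emph{five} (twist only), \emph{four} (shear only) or \emph{three} (both).
These four statements are Theorems \ref{t00}, \ref{t10}, \ref{t01} and
\ref{t11} below, with the same coframes as in \cite{HN}. We also derive the
further reductions of the coframes, down to the scalar invariants in each
subcase. Two discrete ambiguities need more care than they receive in
\cite{HN}; see Remarks \ref{r1} and \ref{r2}.

In \cite{HN}, which contains the only earlier proof we know, each coframe is
reached through its own chain of normalizations, with real and imaginary parts
treated in turn, and the computations are checked with Mathematica. Here
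everything comes from the one formula (\ref{Gamma}). It lists all the
candidates for a connection form, and contains one free function $z$. The twist
prescribes the \emph{real} part of this form along the plane field, and the
shear prescribes its \emph{imaginary} part. Either prescription is a linear
equation for $z$. The shape of the curvature then follows from $\der^2=0$.
The argument with the twist makes no assumption on the shear, and vice versa.
Thus we also obtain a coframe near points which fall between the four cases,
provided that the twist and the shear do not both vanish there.

The ideas behind this are classical. The fixed part of (\ref{Gamma}) is a
partial connection of the kind introduced by Bott \cite{bott}, and completing
such a form by a condition on its real part is familiar from Webster's
connection \cite{webster}.

In Section \ref{bach} we treat the Bach-flat metrics of
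\cite[Theorem 10.3]{HN}. The original verification rests on a machine
computation of a $6\times6$ curvature matrix and its Yang--Mills current. We
rewrite the same connection in $2\times2$ blocks and use only the selfdual half
of its curvature, which is triangular. The whole computation can then be
displayed. The closest precedent is the treatment of Fefferman metrics by
Korzy\'nski and Lewandowski \cite{KL}; for the curvature of more general
perturbations of these metrics see \cite{TC}. We do not return to the lists of
homogeneous examples, or to the reduction of the Einstein equations, which are
the other applications in \cite{HN}.

All objects are smooth. We write $u\neq0$ if $u$ vanishes nowhere, and
$u\equiv0$ if it vanishes everywhere. Each theorem summarizes the argument
which precedes it, and that argument is its proof.

\section{Oriented congruences and their basic relative invariants}
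A structure $(M,[\la,\mu])$ is given locally by a real 1-form $\la$ and a
complex 1-form $\mu$ on a 3-manifold $M$, with $\la\dz\mu\dz\bmu\neq0$. The
pair matters only up to $(\la,\mu)\to(f\la,h\mu)$, where $f\neq0$ is real and
$h\neq0$ is complex. An \emph{equivalence} is a diffeomorphism matching the
classes of pairs. We put $\der u=u_\la\la+u_\mu\mu+u_{\bmu}\bmu$ for a function
$u$, and
\begin{equation}\label{str}
\begin{aligned}
\der\la&=ia\,\mu\dz\bmu+b\,\mu\dz\la+\bar b\,\bmu\dz\la,\\
\der\mu&=p\,\mu\dz\bmu+q\,\mu\dz\la+s\,\bmu\dz\la .
\end{aligned}
\end{equation}
The real function $a$ is the \emph{twist}, and $s$ is the \emph{shear}.

Let $\cB\to M$ be the bundle of all pairs of covectors $(f\la,h\mu)$, with
fibre coordinates $(f,h)\in\bbR^*\times\bbC^*$. Its tautological forms
$\om=f\la$ and $\om_1=h\mu$ do not depend on the representative $(\la,\mu)$.
By (\ref{str}),
\begin{align}
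\der\om&=i\hat a\,\om_1\dz\bom_1
 +\Big(\frac{\der f}{f}+b\mu+\bar b\bmu\Big)\dz\om,
&\hat a&=\frac{fa}{|h|^2},\label{e1}\\
\der\om_1&=\Gamma\dz\om_1+\hat s\,\bom_1\dz\om,
&\hat s&=\frac{hs}{f\bar h},\label{e2}
\end{align}
where
\begin{equation}\label{Gamma}
\Gamma=\frac{\der h}{h}+z\mu-p\bmu-q\la
\end{equation}
and $z$ is an \emph{arbitrary} complex function. The functions $\hat a$ and
$\hat s$ are canonical, because they can be read off from $\der\om\dz\om$ and
$\der\om_1\dz\om_1$. Two solutions $\Gamma$ of (\ref{e2}) differ by a multiple
of $\om_1$. Hence (\ref{Gamma}) gives \emph{all} of them, on $\cB$ and on any
subbundle of $\cB$.

We shall select subbundles by conditions such as $\hat a=1$, and then select
$z$. The following standard lemma says that this solves the equivalence
problem.

\begin{lemma}\label{le}
Suppose that, for each structure in some class, a subbundle $P\subset\cB$ and a
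coframe on $P$ containing $\om,\om_1,\bom_1$ are uniquely determined by
conditions on $\om$, $\om_1$ and their exterior derivatives. Then two
structures in the class are locally equivalent if and only if a local
diffeomorphism $P\to P'$ matches their coframes.
\end{lemma}
\begin{proof}
An equivalence lifts to a map $\cB\to\cB'$ preserving $\om$ and $\om_1$. By
uniqueness the lift takes $P$ to $P'$ and matches the coframes. Conversely, a
map preserving $\om$ and $\om_1$ preserves their common kernel, which is the
tangent space to the fibres. So it locally covers a diffeomorphism $\varphi$ of
the bases. Pulling back by a local section of $P$, we see that $\varphi^*\la'$
and $\varphi^*\mu'$ are nonvanishing multiples of $\la$ and $\mu$.
\end{proof}

As in \cite{HN}, such a coframe is called a \emph{complete invariant}; the
scalar invariants are its structure functions and their coframe derivatives.
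We recall that two coframes with the same \emph{constant} structure functions
are locally equivalent \cite[Chapter 14]{olver}.

\section{Vanishing twist and shear}\label{s00}
Choose coordinates $(v,x,y)$ in which the curves $\mu=0$ are the $v$-lines.
After rescaling, $\mu=\der x+w\,\der y$ with $\im w\neq0$, and $s\equiv0$ means
$w_v\equiv0$. In that case $\mu\bmu$ is a Riemannian metric on the
$(x,y)$-plane. Every such metric is locally a multiple of
$\der\zeta\,\der\bar\zeta$ for some complex coordinate $\zeta$ \cite{chern}.
Conjugating $\zeta$ if necessary, we find:
\begin{equation}\label{iso}
\text{if $s\equiv0$, then locally we may take $\mu=\der\zeta$.}
\end{equation}
If $a\equiv0$, then by the Frobenius theorem we may take $\la=\der u$. So far
the argument is the same as in \cite{HN}.

\begin{theorem}\label{t00}
Every structure with $a\equiv0$ and $s\equiv0$ is locally equivalent to
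$(\bbR\times\bbC,[\der u,\der\zeta])$. Its local automorphisms are the
invertible maps $(u,\zeta)\mapsto(U(u),Z(\zeta))$ with $Z$ holomorphic.
\end{theorem}

\section{Nonvanishing twist}\label{s10}
\subsection{The relative invariants $K_1$ and $K_2$}
Let $a\neq0$, and let $P=\{\hat a=1\}$. On $P$ we have $f=|h|^2/a$, with
$h\in\bbC^*$ free, so that
$$\Gamma+\bar\Gamma=\frac{\der f}{f}+\frac{\der a}{a}
+(z-\bar p)\mu+(\bar z-p)\bmu-(q+\bar q)\la .$$
This form can replace the bracket in (\ref{e1}) exactly when the two agree
modulo $\la$, that is, when
$$z=b+\bar p-a_\mu/a .$$
We denote the corresponding $\Gamma$ by $\Om$:
\begin{equation}\label{Om10}
\Om=\frac{\der h}{h}+\gamma,\qquad
\gamma=\Big(b+\bar p-\frac{a_\mu}{a}\Big)\mu-p\bmu-q\la .
\end{equation}
It is the only 1-form on $P$ such that
\begin{equation}\label{sys10}
\der\om=i\om_1\dz\bom_1+(\Om+\bar\Om)\dz\om,\qquad
\der\om_1=\Om\dz\om_1+\hat s\,\bom_1\dz\om .
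\end{equation}

Now let $s\equiv0$. The form $\der\Om=\der\gamma$ comes from $M$, and
$0=\der^2\om_1=\der\Om\dz\om_1$. Therefore
$\der\gamma=k_1\mu\dz\bmu+k_2\,\mu\dz\la/a$ for some functions $k_1,k_2$ on
$M$, and
\begin{equation}\label{curv10}
\der\Om=K_1\om_1\dz\bom_1+K_2\om_1\dz\om,\qquad
K_1=\frac{k_1}{|h|^2},\quad K_2=\frac{k_2}{h|h|^2}.
\end{equation}
Finally $0=\der^2\om=(K_1-\bar K_1)\om_1\dz\bom_1\dz\om$, so $K_1$ is real.

\begin{theorem}\label{t10}
If $a\neq0$, the 5-dimensional bundle $P=\{\hat a=1\}$ carries a unique form
$\Om$ satisfying {\rm(\ref{sys10})}. It is given by {\rm(\ref{Om10})}, and the
coframe $(\om,\om_1,\bom_1,\Om,\bar\Om)$ is a complete invariant. If also
$s\equiv0$, then {\rm(\ref{curv10})} holds with $K_1$ real. The vanishing of
$k_1$, the vanishing of $k_2$ and the sign of $k_1$ are invariant properties.
\end{theorem}

In the rest of this section $s\equiv0$.

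\subsection{The case $K_2\neq0$}
The equation $K_2=1$ has exactly one solution $h$. It defines a section of $P$,
on which $\Om$ is a combination of the other three forms.

\begin{theorem}
If $K_2\neq0$, the coframe $(\om,\om_1,\bom_1)$ on $M$ determined by $K_2=1$ is
a complete invariant. It satisfies {\rm(\ref{sys10})} and {\rm(\ref{curv10})}
with $\hat s=0$ and $\Om=Z_1\om_1+Z_2\bom_1+Z_0\om$. The basic scalar
invariants are $Z_0,Z_1,Z_2$ and $K_1$.
\end{theorem}

\subsection{The case $K_2\equiv0$}
Using (\ref{iso}), take $\mu=\der\zeta$, and scale $\la$ so that $a=1$. Then
$\gamma=b\,\der\zeta$. By (\ref{curv10}) the form $\gamma+\bar\gamma$ is
closed, so it equals $\der w$ for a real function $w=w(\zeta,\bar\zeta)$. Hence
$b=w_\zeta$, $k_1=-w_{\zeta\bar\zeta}$ and
$\der(\e^{-w}\la)=i\e^{-w}\der\zeta\dz\der\bar\zeta$. If $H(\zeta,\bar\zeta)$
is a real solution of $H_{\zeta\bar\zeta}=\e^{-w}$, the Poincar\'e lemma gives
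\begin{equation}\label{rigid}
\e^{-w}\la=\der u+\tfrac i2(H_{\bar\zeta}\der\bar\zeta-H_\zeta\der\zeta),
\qquad\mu=\der\zeta .
\end{equation}

If $K_1\equiv0$, the structure functions on $P$ are constant. If $K_1\neq0$, we
restrict to the circle bundle $|h|^2=|k_1|$, on which $K_1=\pm1$. There
$$\re\Om=\der A=A_1\om_1+\bar A_1\bom_1,\qquad
2A=w+\log|k_1|,\qquad A_1=A_\zeta/h .$$
If $A_1\equiv0$, the structure functions are again constant; both signs occur,
for $w=2\log(1\mp\frac12\zeta\bar\zeta)$. If $A_1\neq0$, the condition $A_1>0$
determines $h$ as a function of $\zeta,\bar\zeta$. Then
$\Om=\der h/h+w_\zeta\der\zeta$ has no $\om$ component.

\begin{theorem}
A structure with $K_2\equiv0$ has the local form {\rm(\ref{rigid})}. Up to
local equivalence there is one such structure with $K_1\equiv0$ (the Heisenberg
group, $H=\zeta\bar\zeta$), and there are two with $K_1\neq0$, $A_1\equiv0$. If
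$K_1\neq0$ and $A_1\neq0$, the coframe on $M$ determined by $K_1=\pm1$, $A_1>0$
is a complete invariant. It satisfies {\rm(\ref{sys10})} and
{\rm(\ref{curv10})} with $\hat s=0$ and
$$\Om=(A_1+iB_1)\om_1+(A_1+i\bar B_1)\bom_1 .$$
The basic scalar invariants are $A_1$, $B_1$ and the sign of $K_1$.
\end{theorem}

\section{Nonvanishing shear}\label{s01}
\subsection{The invariant $T_0$ and the relative invariants $T_1$, $K_0$, $K_1$}
Let $s=|s|\e^{i\psi}\neq0$, and now let $P=\{\hat s=1\}$. Since $f$ is real,
$P$ is given by
\begin{equation}\label{P01}
f=(-1)^\epsilon|s|,\qquad h=\rho\,i^\epsilon\e^{-i\psi/2},\qquad
\rho>0,\quad\epsilon=0,1,2,3 .
\end{equation}
On $P$ we have
$$\Gamma-\bar\Gamma=-i\,\der\psi+(z+\bar p)\mu-(\bar z+p)\bmu-(q-\bar q)\la .$$
This is a multiple of $\om$ exactly when
$$z=i\psi_\mu-\bar p .$$
In other words, exactly one $\Gamma$ can be written as $\Om-(1+iT_0)\om$ with
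$\Om$ and $T_0$ \emph{real}. (The summand $1$ serves only to match \cite{HN}.)
Explicitly,
\begin{equation}\label{Om01}
\begin{gathered}
\Om=\frac{\der\rho}{\rho}+\gamma+\om,\qquad
T_0=\frac{\psi_\la+2\im q}{2f},\\
\gamma=\re\big[(i\psi_\mu-2\bar p)\mu-q\la\big].
\end{gathered}
\end{equation}
On each sheet of $P$ the real forms $\der\om$ and $\der\Om=\der\gamma+\der\om$
come from $M$. So we have
\begin{equation}\label{sys01}
\begin{aligned}
\der\om&=i\hat a\,\om_1\dz\bom_1+T_1\om_1\dz\om+\bar T_1\bom_1\dz\om,\\
\der\om_1&=\Om\dz\om_1+(\om_1+\bom_1)\dz\om+iT_0\om_1\dz\om,\\
\der\Om&=iK_0\om_1\dz\bom_1+K_1\om_1\dz\om+\bar K_1\bom_1\dz\om,
\end{aligned}
\end{equation}
with $K_0$ real. Writing
$\der\gamma=i\kappa_0\mu\dz\bmu+\kappa_1\mu\dz\la+\bar\kappa_1\bmu\dz\la$, we
read off
\begin{equation}\label{inv01}
T_1=\frac{b+(\log|s|)_\mu}{h},\qquad K_0-\hat a=\frac{\kappa_0}{\rho^2},\qquad
K_1-T_1=\frac{\kappa_1}{fh}.
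\end{equation}

\begin{theorem}\label{t01}
If $s\neq0$, the 4-dimensional bundle $P=\{\hat s=1\}$ carries a unique real
form $\Om$ and unique functions $T_0,K_0$ (real) and $T_1,K_1$ (complex)
satisfying {\rm(\ref{sys01})}. They are given by {\rm(\ref{Om01})} and
{\rm(\ref{inv01})}, and the coframe $(\om,\om_1,\bom_1,\Om)$ is a complete
invariant. Up to the sign $(-1)^\epsilon$, the function $T_0$ is an invariant
on $M$. If $a\equiv0$, the vanishing of each of $T_1$, $K_0$, $K_1-T_1$ is an
invariant property. So is the vanishing of $K_1$, if $T_1\equiv0$ or if the
sign of $\om$ is fixed.
\end{theorem}

\begin{remark}\label{r1}
The last proviso is missing in \cite[Theorem 8.2]{HN}, and it is needed. On the
Lie group whose structure equations are (\ref{str}) with $a=q=0$ and $b=p=s=1$,
we get $\kappa_1=-1$ and $K_1=(1-(-1)^\epsilon)/h$. This vanishes for even
$\epsilon$ only. The classification in \cite{HN} uses the vanishing of $K_1$
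only when $T_1\equiv0$, so it is not affected.
\end{remark}

In the rest of this section $a\equiv0$. We note that if $T_1\equiv0$, then
$\der\om=0$ and $0=\der^2\om_1=(\der\Om-i\,\der T_0\dz\om)\dz\om_1$. As $T_0$
is real, this says
\begin{equation}\label{dT}
\der T_0\dz\om=i(K_1\om_1-\bar K_1\bom_1)\dz\om .
\end{equation}

\subsection{The cases with a nonvanishing relative invariant}
By (\ref{inv01}) we can fix $\rho$ by requiring
\begin{itemize}
\item[(i)] $|T_1|=1$, if $T_1\neq0$;
\item[(ii)] $|K_1|=1$, if $T_1\equiv0$ and $K_1\neq0$;
\item[(iii)] $K_0=\pm1$, if $T_1\equiv K_1\equiv0$ and $K_0\neq0$.
\end{itemize}
What is left of $P$ is a four-sheeted cover of $M$. On it
\begin{equation}\label{ABC}
\Om=(A+iB)\om_1+(A-iB)\bom_1+C\om
\end{equation}
with real functions $A,B,C$, so that
$\der\om_1\dz\om=(iB-A)\om_1\dz\bom_1\dz\om$. If $T_1\equiv\pm1$ in case (i),
then $\der^2\om=0$ gives $B\equiv0$. If $K_1\equiv\pm1$ in case (ii), then the
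derivative of (\ref{dT}) gives $A\equiv0$. In case (iii),
$0=\der^2\Om=\pm2i(\Om-\om)\dz\om_1\dz\bom_1$ gives $C\equiv1$.

\begin{theorem}
In each of the cases {\rm(i)--(iii)}, the coframe $(\om,\om_1,\bom_1)$ on $M$,
taken up to $(\om,\om_1)\to(-\om,i\om_1)$, is a complete invariant. It
satisfies {\rm(\ref{sys01})} with $\hat a=0$ and with $\Om$ as in
{\rm(\ref{ABC})}. The basic scalar invariants are $A,B,C,T_0$ and whatever
remains free of $T_1,K_0,K_1$.
\end{theorem}

\subsection{The case $T_1\equiv K_0\equiv K_1\equiv0$}
Here locally $\om=\der u$ and $\Om=\der r$, and $T_0=T_0(u)$ by (\ref{dT}). The
form $\nu=\e^{u-r}\om_1$ satisfies $\der\nu=(iT_0\nu+\bar\nu)\dz\der u$. Let
$\phi_1(u),\phi_2(u)$ be solutions, independent over $\bbR$, of
\begin{equation}\label{ode}
\phi'=-iT_0\phi-\bar\phi ,
\end{equation}
and write $\nu=\phi_1\xi_1+\phi_2\xi_2$ with real 1-forms $\xi_1,\xi_2$. The
equation for $\der\nu$ becomes $\der\xi_1=\der\xi_2=0$, so $\xi_1=\der x$ and
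$\xi_2=\der y$. Conversely, for any function $T_0(u)$ the pair
$(\der u,\phi_1\der x+\phi_2\der y)$ has $a=b=p=0$, $q=iT_0$, $s=1$, and so
belongs to this case.

\begin{theorem}
The structures with $T_1\equiv K_0\equiv K_1\equiv0$ are locally those given by
$\la=\der u$, $\mu=\phi_1\der x+\phi_2\der y$, with $\phi_1,\phi_2$ as in
{\rm(\ref{ode})}. They are classified by the arbitrary real function $T_0(u)$,
up to $T_0(u)\to\pm T_0(\pm u+{\rm const})$ with equal signs.
\end{theorem}

\section{Nonvanishing twist and nonvanishing shear}
The equations $\hat a=\hat s=1$ are equivalent to
\begin{equation}\label{P11}
h^2=a\bar s,\qquad f={\rm sign}(a)\,|s| .
\end{equation}
They define a double cover of $M$, and no connection form is needed. Inserting
(\ref{P11}) in (\ref{e1})--(\ref{Gamma}) gives
\begin{equation}\label{sys11}
\begin{aligned}
\der\om&=i\om_1\dz\bom_1+k_1\om_1\dz\om+\bar k_1\bom_1\dz\om,\\
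\der\om_1&=k_2\om_1\dz\bom_1+k_3\om_1\dz\om+\bom_1\dz\om,
\end{aligned}
\end{equation}
where
$$k_1=\frac{b+f_\mu/f}{h},\qquad k_2=\frac{p-h_{\bmu}/h}{\bar h},\qquad
k_3=\frac{q-h_\la/h}{f}.$$

\begin{theorem}\label{t11}
If $a\neq0$ and $s\neq0$, there is locally a representative $(\om,\om_1)$
satisfying {\rm(\ref{sys11})}. It is given by {\rm(\ref{P11})}, it is unique up
to the sign of $\om_1$, and it is a complete invariant. The basic scalar
invariants are $(k_1,k_2,k_3)$, up to $(k_1,k_2)\to(-k_1,-k_2)$.
\end{theorem}

\begin{remark}\label{r2}
In \cite[Theorem 9.1]{HN} the coframe is said to be unique. The sign cannot be
removed, since $(\om,-\om_1)$ satisfies a system of the form (\ref{sys11})
whenever $(\om,\om_1)$ does.
\end{remark}

\section{Application: Bach-flat metrics in four dimensions}\label{bach}
We return to Theorem \ref{t10}, with $s\equiv0$ and $K_1\equiv0$. Fix a real
constant $t\neq0$ and put
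$$l=\om,\quad m=\om_1,\quad\Om=\alpha+i\beta,\quad n=2t\beta,\quad K=K_2,$$
with $\alpha,\beta$ real. Under $h\to\rho h$, $\rho>0$, the form
$$g_t=2m\bar m+2ln=2\om_1\bom_1+2ti\,\om(\bar\Om-\Om)$$
is multiplied by $\rho^2$. It thus defines a Lorentzian conformal class on
$P/\bbR_+$, the one considered in \cite{HN}. We compute on the section $|h|=1$,
where $(l,m,\bar m,n)$ is a coframe.

\subsection{The Bach and Cotton conditions}
We recall the normal conformal connection in its twistor form \cite{Fr,PR}.
The selfdual 2-forms, for a suitable orientation, are the sections of
$$\Lambda^+={\rm Span}\,(\bar m\dz l,\ \ n\dz l+m\dz\bar m,\ \ m\dz n).$$
Consider the $\mathfrak{su}(2,2)$-valued form
$$\cA=\begin{pmatrix}U&V\\ \Theta&-U^\dagger\end{pmatrix},\qquad
\Theta=\begin{pmatrix}l&m\\ \bar m&-n\end{pmatrix},$$
where $V$ is hermitian, ${\rm tr}\,U$ is real, and $g_t=-2\det\Theta$. If
\begin{equation}\label{tors}
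\der\Theta=U^\dagger\dz\Theta-\Theta\dz U,
\end{equation}
its curvature is
$$F=\begin{pmatrix}W&Y\\0&-W^\dagger\end{pmatrix},\qquad
\begin{aligned}W&=\der U+U\dz U+V\dz\Theta,\\
Y&=\der V+U\dz V-V\dz U^\dagger.\end{aligned}$$
We use three general facts.
\begin{itemize}
\item[(a)] Suppose that (\ref{tors}) holds, that $W$ is trace-free with entries
in $\Lambda^+$, and that $\Theta\dz W=0$. The conditions on $W$ say that it is
given by a totally symmetric spinor. Then $\cA$ is the normal conformal
connection in some gauge, and this spinor is the Weyl spinor.
\item[(b)] In any gauge the only possibly nonzero block of $D{*F}$ is the upper
right one, and it represents the Bach tensor \cite[Section 3]{KL}. The Bach
condition is therefore $D{*F}=0$, as was first stated in \cite{Me}.
\item[(c)] Let $F=F^++F^-$ be the splitting into selfdual and antiselfdual
parts. In the Levi-Civita gauge of an Einstein metric $Y=0$, so $F^+$ and $F^-$
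lie in different diagonal blocks. Hence for a conformally Einstein metric all
values of $F^+$ commute with all values of $F^-$, in any gauge. This is the
\emph{Cotton condition} of \cite{HN}; see also \cite{KNN}.
\end{itemize}

\subsection{Conformal curvature of the metrics $g_t$}
Put
$$\tau=\bar Kl,\qquad\eta=\bar K\bar m,\qquad E=\bar K\,\bar m\dz l,\qquad
G=\bar K(n\dz l+m\dz\bar m).$$
We record that
\begin{equation}\label{alg}
l\dz G=m\dz E,\qquad\bar m\dz G=-n\dz E .
\end{equation}
Equations (\ref{sys10}) and (\ref{curv10}) read
\begin{equation}\label{sysB}
\begin{gathered}
\der l=2\alpha\dz l+im\dz\bar m,\qquad\der m=(\alpha+i\beta)\dz m,\\
2\der\alpha=E+\bar E,\qquad\der n=it(E-\bar E).
\end{gathered}
\end{equation}
Since $E=\der\bar\Om$ is closed, $\der\bar K+\bar K(3\alpha-i\beta)$ is a
combination of $\bar m$ and $l$. Consequently
\begin{equation}\label{LZ}
\begin{aligned}
\der\tau+\big(\alpha-i(1-t)\beta\big)\dz\tau
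 &=i\bar K(m\dz\bar m+\tfrac12n\dz l)+L,\\
\der\eta+2\alpha\dz\eta&=Z,
\end{aligned}
\end{equation}
where $L$ and $Z$ are multiples of $\bar m\dz l$, and vanish if $K\equiv0$.

The following matrices are a spinor transcription of the connection in
\cite[Section 10.2.2]{HN}; we verify directly that they have the required
properties:
$$U=\begin{pmatrix}\alpha-\frac i2(1-t)\beta&it\tau\\[2pt]
-\frac i2\bar m&\frac i2(1-t)\beta\end{pmatrix},\qquad
V=\frac14\begin{pmatrix}-(1+t)(\eta+\bar\eta)&(1-t)\tau\\[2pt]
(1-t)\bar\tau&n\end{pmatrix}.$$
The entries of (\ref{tors}) are the equations for $\der l$, $\der m$, $\der n$
in (\ref{sysB}). From (\ref{sysB}) and (\ref{LZ}),
\begin{align*}
\der U+U\dz U&=\frac14\begin{pmatrix}
3(1-t)E+(1+t)\bar E&4itL-2t\bar K(2m\dz\bar m+n\dz l)\\[2pt]
-n\dz\bar m&(3t-1)E+(1-t)\bar E\end{pmatrix},\\
V\dz\Theta&=\frac14\begin{pmatrix}
-2E-(1+t)\bar E&\bar K\big((1+t)m\dz\bar m+(1-t)n\dz l\big)\\[2pt]
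n\dz\bar m&-(1-t)\bar E\end{pmatrix}.
\end{align*}
With $\sigma=\frac14(1-3t)$, their sum is
\begin{equation}\label{W}
W=\begin{pmatrix}\sigma E&\sigma G+itL\\0&-\sigma E\end{pmatrix}.
\end{equation}
This is trace-free and selfdual, and $\Theta\dz W=0$ by (\ref{alg}). So $\cA$
is normal. In Newman--Penrose terms, (\ref{W}) says that
$\Psi_0=\Psi_1=\Psi_2=0$ and that $\Psi_3$ is a nonzero constant times
$\sigma\bar K$.

The same equations give the entries of the hermitian matrix $Y$:
\begin{align*}
Y_{11}&=\der V_{11}+2\alpha\dz V_{11}=-\tfrac14(1+t)(Z+\bar Z),\\
Y_{12}&=\der V_{12}+(U_{11}+\bar U_{22})\dz V_{12}+U_{12}\dz V_{22}
 +\bar U_{21}\dz V_{11}=\tfrac i2\sigma G+\tfrac14(1-t)L,\\
Y_{22}&=\der V_{22}+U_{21}\dz V_{12}+\bar U_{21}\dz V_{21}
 =-\tfrac i2\sigma(E-\bar E).
\end{align*}
Thus the selfdual part of the curvature is triangular:
$$F^+=\begin{pmatrix}W&X\\0&0\end{pmatrix},\qquad
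X=\begin{pmatrix}-\frac14(1+t)Z&\frac i2\sigma G+\frac14(1-t)L\\[2pt]
0&-\frac i2\sigma E\end{pmatrix}.$$

The Bianchi identity $DF=0$ gives $D{*F}=2iDF^+$. By (b), the Bach tensor is
therefore represented by $2iJ$, where
$$J=\der X+U\dz X+X\dz U^\dagger-W\dz V .$$
As $D{*F}$ has values in $\mathfrak{su}(2,2)$, the matrix $iJ$ is hermitian,
and three entries of $J$ suffice. In
$$J_{21}=U_{21}\dz X_{11}+\bar U_{12}\dz X_{22}-W_{22}\dz V_{21}$$
every term repeats $\bar m$ or $l$, so $J_{21}=0$. By $\der E=0$ and
(\ref{alg}),
$$J_{22}=U_{21}\dz X_{12}-W_{22}\dz V_{22}
=\tfrac14\sigma(\bar m\dz G+n\dz E)=0 .$$
Put $v=|K|^2m\dz\bar m\dz l$. Then
$\der Z+2\alpha\dz Z=2\der\alpha\dz\eta=-v$, and
\begin{align*}
J_{11}&=(\der X_{11}+2\alpha\dz X_{11})+\bar U_{12}\dz X_{12}
 -W_{11}\dz V_{11}-W_{12}\dz V_{21}\\
&=\big[\tfrac14(1+t)+\tfrac12t\sigma+\tfrac14(1+t)\sigma
 -\tfrac14(1-t)\sigma\big]v\\
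&=\tfrac14(1-t)(1+3t)\,v .
\end{align*}

For the Cotton condition, evaluate $F^\pm$ on the pair of frame vectors dual to
$(n,l)$. On this pair $G$ takes the value $\bar K$, while $E$, $L$, $Z$ vanish.
With $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we obtain
$$F^+=\sigma\bar K\begin{pmatrix}e&\frac i2e\\0&0\end{pmatrix},\qquad
F^-=\sigma K\begin{pmatrix}0&-\frac i2e^\dagger\\0&-e^\dagger\end{pmatrix}.$$
Here $F^-F^+=0$, whereas $F^+F^-$ has the upper right block
$-i\sigma^2|K|^2ee^\dagger$.

\begin{theorem}\label{tbach}
Let $a\neq0$, $s\equiv0$, $K_1\equiv0$, and let $t\neq0$ be a constant.
\begin{itemize}
\item[(i)] The metric $g_t$ is Bach flat if and only if $t=1$, $t=-\frac13$ or
$K_2\equiv0$.
\item[(ii)] If $K_2\neq0$ and $t\neq\frac13$, then $g_t$ has Petrov type III
and violates the Cotton condition. In particular it is not conformally
Einstein on any open set.
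\item[(iii)] If $K_2\equiv0$, then $F\equiv0$ and $g_t$ is conformally flat.
\end{itemize}
\end{theorem}

For $t=1$ and $t=-\frac13$ this is \cite[Theorem 10.3]{HN}.

\begin{example}
Structures with $K_1\equiv0$ and $K_2\neq0$ exist. Following \cite{HN}, take
the Lie group whose structure equations are (\ref{str}) with $a=1$, $b=-i/c$,
$p=i/c$, $q=ic$, $s=0$, for a real constant $c\neq0$. Then
$\gamma=-i(2\mu/c+\bmu/c+c\la)$ in (\ref{Om10}), and
$\der\gamma=(c+3c^{-2})\mu\dz\bmu+\mu\dz\la$. So $k_2=1$, and $k_1=0$ when
$c^3=-3$.
\end{example}

\end{document}
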